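# Exact precision limits of quantum feedback in the estimation of detection efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract:** The quantum Fisher information (QFI) that a qubit under homodyne feedback carries about the detection efficiency $\eta$ is optimized over all feedback operators and driving fields. At every time it is at most $\det\rho/[\eta^2(1-\eta)^2]$. For a decaying qubit and $\eta\le1/2$, the optimum is exactly $1/[4\eta^2(1-\eta)^2]$ with time-dependent controls and $1/[4\eta^2(1-\eta)(\sqrt2-\sqrt\eta)^2]$ in the steady state. For $\eta>1/2$, both optima are determined within a constant factor, and their leading terms as $\eta\to1$ are found exactly. The steady-state QFI then grows as $(1-\eta)^{-2}$, whereas the previously proposed feedback $-\sigma_y$ gives $(1-\eta)^{-1}$.

## I. INTRODUCTION

Quantum metrology asks how precisely a parameter can be inferred from a quantum probe. The Cramér-Rao inequality reduces this question to the size of the QFI [1,2]. Feedback based on a continuous measurement [3] can stabilize a driven atom [4] and can increase its QFI [5]. It also transfers properties of the detector to the atom, which can then serve to calibrate the detector.

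Ma, Zhu and Zhang [6] applied this idea to the efficiency $\eta$ of a homodyne detector. They compared three types of constant feedback on an undriven decaying qubit. For $\eta\ge0.38$ their best steady-state choice was $-\sigma_y$, with QFI $1/[(1-\eta)(2-\eta)^2]$, while $\sigma_z$ feedback left no information at long times. Xie et al. [7] used no-knowledge feedback [8] to reduce the task to a Ramsey measurement of a dephasing rate. Both works optimize within small families of controls. The limits in Refs. [9,10] concern a different task, in which the detector output for an optical probe is analyzed directly. Related tools include QFI bounds under restricted controls [11], step-by-step balances of information gain and loss [12,13], and classical response bounds for the logarithm of a rate [14].

Here the model of Ref. [6] is optimized over all feedback operators, drives, initial states and times. The optimum is found exactly for $\eta\le1/2$ and asymptotically for $\eta\to1$. The resulting protocols beat the steady-state family of Ref. [6] at every $\eta$, and they also improve the Ramsey scheme of Ref. [7].

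Section II puts the QFI in a convenient form, and Sec. III describes the model. The limits and the protocols that reach them are derived in Sec. IV. Section V concludes, and two longer proofs are given in the Appendices.

## II. QUANTUM FISHER INFORMATION

Let $\rho=(1+\mathbf r\cdot\boldsymbol\sigma)/2$, with $\mathbf r=(x,y,z)$. After $n$ runs, an unbiased estimator obeys [1,2,15]

$$\mathrm{Var}(\hat\eta)\ge\frac1{n\mathcal F_\eta},\qquad \mathcal F_\eta=|\partial_\eta\mathbf r|^2+\frac{(\mathbf r\cdot\partial_\eta\mathbf r)^2}{1-r^2}. \tag{1}$$

The last term is absent for a pure state. For $0<\eta<1$, put $s=(1-\eta)/\eta$ and $\mathbf d=-s\,\partial_s\mathbf r$. Then

$$\mathcal F_\eta=\frac{Q}{\eta^2(1-\eta)^2},\qquad Q=\sup_{\mu\in\mathbb R}\left(|\mathbf d+\mu\mathbf r|^2-\mu^2\right). \tag{2}$$

Thus $Q$ is the QFI for $\ln s$. Being a supremum of continuous functions, it is lower semicontinuous in $(\mathbf r,\mathbf d)$. For a mixed state the supremum is attained at $\mu=\mathbf r\cdot\mathbf d/(1-r^2)$. With this $\mu$,

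$$\mathbf e=\mathbf d+\mu\mathbf r,\qquad \mathbf r\cdot\mathbf e=\mu,\qquad Q=e^2-\mu^2. \tag{3}$$

## III. THE PHYSICAL MODEL

A qubit decays at unit rate from $|1\rangle$ to $|0\rangle$, with $\sigma_z=|1\rangle\langle1|-|0\rangle\langle0|$. The homodyne current $I(t)$ has unit signal gain and noise power $1/\eta$, and it drives the qubit through the Hamiltonian $I(t)F$. The averaged state obeys [3,6]

$$\dot\rho=-i\left[H+\tfrac12(\sigma_+F+F\sigma_-),\rho\right]+D[\sigma_--iF]\rho+s\,D[F]\rho, \tag{4}$$

where $D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. As in Ref. [6], the current is not stored and only the final qubit state is measured. The controls and the initial state may be tuned to a prior estimate of $\eta$, but they are held fixed when the derivative is taken.

Write $F=\mathbf f\cdot\boldsymbol\sigma/2$ and $H=\mathbf h\cdot\boldsymbol\sigma/2$, since multiples of the identity drop out. The vectors $\mathbf f(t)$ and $\mathbf h(t)$ are arbitrary piecewise continuous functions. Equation (4) becomes

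$$\dot{\mathbf r}=\mathbf h\times\mathbf r-\left(\tfrac x2,\tfrac y2,1+z\right)+\mathbf f\times(\hat{\mathbf x}+\hat{\mathbf y}\times\mathbf r)+\frac{1}{2\eta}\,\mathbf f\times(\mathbf f\times\mathbf r). \tag{5}$$

The first jump operator in Eq. (4) is $(\mathbf a-i\mathbf b)\cdot\boldsymbol\sigma/2$, with $\mathbf a=\hat{\mathbf x}$ and $\mathbf b=\hat{\mathbf y}+\mathbf f$. In terms of these vectors,

$$\dot{\mathbf r}=-A\mathbf r-\mathbf a\times\mathbf b,\qquad \dot{\mathbf d}=-A\mathbf d-\tfrac s2\,\mathbf f\times(\mathbf f\times\mathbf r), \tag{6}$$

where the matrix $A$ satisfies

$$2\,\mathbf v\cdot A\mathbf v=|\mathbf a\times\mathbf v|^2+|\mathbf b\times\mathbf v|^2+s|\mathbf f\times\mathbf v|^2. \tag{7}$$

This form is positive definite, because no nonzero vector is parallel to both $\hat{\mathbf x}$ and $\hat{\mathbf y}$. Constant controls therefore always give a unique, attracting steady state.

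Let $Q_T(\eta)$ be the supremum of $Q$ over all controls, initial states and times. Let $Q_S(\eta)$ be its supremum over the steady states of constant controls. Lower semicontinuity gives $Q_S\le Q_T$.

## IV. THE EFFECT OF GENERAL FEEDBACK ON QFI

### A. Arbitrary feedback

In this subsection $\mathbf a$ and $\mathbf b$ are arbitrary, so $\sigma_-$ may be replaced by any coupling operator. Choose a unit vector $\mathbf N$ orthogonal to $\mathbf r$ and $\mathbf d$, and write $a_N=\mathbf a\cdot\mathbf N$, $b_N=\mathbf b\cdot\mathbf N$. For real $\tau$ and $\mathbf v\perp\mathbf N$, define

$$\boldsymbol\pi(\tau,\mathbf v)=\big(a_N\tau+\mathbf N\cdot(\mathbf b\times\mathbf v),\ b_N\tau-\mathbf N\cdot(\mathbf a\times\mathbf v)\big),\qquad K=a_N^2+b_N^2. \tag{8}$$

We have $|\mathbf a\times\mathbf v|^2=[\mathbf N\cdot(\mathbf a\times\mathbf v)]^2+a_N^2v^2$, and likewise for $\mathbf b$. Also $\mathbf v\cdot(\mathbf a\times\mathbf b)=a_N\mathbf N\cdot(\mathbf b\times\mathbf v)-b_N\mathbf N\cdot(\mathbf a\times\mathbf v)$. Hence

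$$|\mathbf a\times\mathbf v|^2+|\mathbf b\times\mathbf v|^2+2\tau\,\mathbf v\cdot(\mathbf a\times\mathbf b)=|\boldsymbol\pi(\tau,\mathbf v)|^2+K(v^2-\tau^2). \tag{9}$$

Put $\boldsymbol\pi_0=\boldsymbol\pi(1,\mathbf r)$, $\boldsymbol\pi_1=\boldsymbol\pi(\mu,\mathbf e)$, $\mathbf V=\sqrt s\,\mathbf f\times\mathbf r$ and $\mathbf E=\sqrt s\,\mathbf f\times\mathbf e$. Since $\mu$ is the maximizer in Eq. (2), it can be held fixed when $Q$ is differentiated in time. At fixed $\mu$,

$$\dot{\mathbf e}=-A\mathbf e-\mu\,\mathbf a\times\mathbf b-\tfrac s2\,\mathbf f\times(\mathbf f\times\mathbf r).$$

Equations (7) and (9) then give two balance equations,

$$\frac{d(r^2)}{dt}=K(1-r^2)-|\boldsymbol\pi_0|^2-V^2, \tag{10}$$

$$\frac{dQ}{dt}=-KQ-|\boldsymbol\pi_1|^2-\left|\mathbf E-\tfrac12\mathbf V\right|^2+\tfrac14V^2. \tag{11}$$

The Hamiltonian has dropped out. In a steady state, the vanishing of $d(\mathbf r\cdot\mathbf e)/dt$ and the bilinear form of Eq. (9) also give

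$$\boldsymbol\pi_0\cdot\boldsymbol\pi_1+\mathbf V\cdot\left(\mathbf E-\tfrac12\mathbf V\right)=0. \tag{12}$$

**Theorem 1.** For every coupling operator, feedback, drive and initial state, and at every time,

$$Q\le\frac{1-r^2}{4}=\det\rho,\qquad\text{and hence}\qquad \mathcal F_\eta\le\frac1{4\eta^2(1-\eta)^2}. \tag{13}$$

*Proof.* By Eq. (10), a mixed initial state stays mixed. For $\Phi=(1-r^2)/4-Q$, Eqs. (10) and (11) give

$$\dot\Phi=-K\Phi+\tfrac14|\boldsymbol\pi_0|^2+|\boldsymbol\pi_1|^2+\left|\mathbf E-\tfrac12\mathbf V\right|^2\ge-(a^2+b^2)|\Phi|.$$

Initially $Q=0$, so $\Phi(0)>0$ and $\Phi$ stays positive. Pure initial states follow by lower semicontinuity. ∎

Information about $\eta$ is thus paid for with purity. Additional $\eta$-independent Lindblad channels cannot change this, since each contributes its own $K$ and $\boldsymbol\pi$ terms with the same signs.

### B. The optimal time-dependent feedback

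Consider the trajectories

$$\mathbf r=(0,y,Z-1),\qquad \mathbf d=\tfrac12(0,y,Z),\qquad y=\sqrt{Z(1-Z)}. \tag{14}$$

They have $\mathbf r\cdot\mathbf d=0$ and $Q=Z/4=\det\rho$. A protocol that follows them up to $Z=1$ therefore reaches $Q=1/4$.

**Theorem 2.** For the decaying qubit, $Q_T=1/4$ whenever $\eta\le1/2$.

*Proof.* Let $s>1$. For $t<0$, take $\mathbf f=f\hat{\mathbf z}$ and $\mathbf h=h\hat{\mathbf x}$, with

$$Z(t)=\frac1{s-(s-1)e^{t}},\qquad f=\frac Zy,\qquad h=\frac{sZ^2}{y}. \tag{15}$$

Equation (5) gives $\dot Z=hy-Z=sZ^2-Z$, which agrees with Eq. (15). It also gives

$$y\dot y=hy(1-Z)-\tfrac12y^2+fyZ-\tfrac{1+s}2f^2y^2=\left(\tfrac12-Z\right)(sZ^2-Z),$$

as Eq. (14) requires. With $2\mathbf d=\mathbf r+\hat{\mathbf z}$, the right side of the equation for $2\dot{\mathbf d}$ is $\dot{\mathbf r}+(sf^2y-h)\hat{\mathbf y}=\dot{\mathbf r}$. So Eq. (14) solves both of Eqs. (6).

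Fix $t_1<0$, and apply these controls from time $-T$ to any initial state. On $(-\infty,t_1]$ they are bounded, so $\mathbf v\cdot A\mathbf v\ge\gamma_0v^2$ for some $\gamma_0>0$. By Eq. (6), the deviation from Eq. (14) at time $t_1$ is $O(Te^{-\gamma_0T})$. Letting $T\to\infty$ and then $t_1\to0$ gives $Q\to1/4$. The case $\eta=1/2$ follows from Eq. (20) below with $w=1$. ∎

For a dephasing qubit, Eq. (13) is sharp at every $\eta$. No-knowledge feedback [8] corresponds to replacing $\sigma_-$ by $iF$ in Eq. (4). Then $\mathbf a=\mathbf b=0$, and $\mathbf f=f\hat{\mathbf z}$ causes pure dephasing at the rate $\gamma=sf^2/2$. Apply the $\pi$ pulse

$$\mathbf h(t)=\gamma\,\mathrm{sech}(\gamma t)\,\hat{\mathbf x}. \tag{16}$$

Now $\dot y=-hz-\gamma y$ and $\dot z=hy$. With $Z=1/(1+e^{-2\gamma t})$ we have $h=2\gamma y$, and Eq. (14) again solves Eqs. (6). Starting from $|0\rangle$ at time $-T$, the deviation at time $T$ is $O(Te^{-\gamma T})$, because $\mathbf v\cdot A\mathbf v\ge0$. Hence $Q\to1/4$.

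Without the pulse, a Ramsey measurement of the coherence $\sqrt u$ gives

$$Q=\psi(u)=\frac{u\ln^2u}{4(1-u)},\qquad c_T:=\max_{0<u<1}\psi(u)\approx0.162. \tag{17}$$

This comparison applies to the logarithm of any dephasing rate. In the dephasing scheme of Ref. [7], where the current has unit noise and the rate is proportional to $1-\sqrt\eta$, the pulse raises the optimal QFI from $c_T/[4\eta(1-\sqrt\eta)^2]$ to $1/[16\eta(1-\sqrt\eta)^2]$.

### C. The optimal constant feedback

From here on the qubit is the decaying one.

**Theorem 3.** For $\eta\le1/2$,

$$Q_S=Q_*:=\frac{1-\eta}{4(\sqrt2-\sqrt\eta)^2},\qquad\text{so that}\qquad \sup\mathcal F_\eta=\frac1{4\eta^2(1-\eta)(\sqrt2-\sqrt\eta)^2}. \tag{18}$$

Put $\kappa=\sqrt{2\eta}$ and $\epsilon=1-\kappa$. For $\eta<1/2$ the optimum is attained by

$$F=\frac{\kappa}{2\epsilon}(\sigma_y+\ell\sigma_z),\qquad H=\frac{\ell}{2\epsilon}\sigma_x,\qquad \ell=\sqrt{\frac{1+\kappa\epsilon}{2\epsilon}}. \tag{19}$$

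*Proof.* The upper bound is proved in Appendix A. For the controls (19), the plane $x=0$ is invariant, and Eq. (5) reads

$$\dot y=-\left(\frac12+\frac{\ell^2}{\epsilon^2}\right)y+\ell\left(\frac1{\epsilon^2}-1\right)z+\frac{\kappa\ell}\epsilon,\qquad \dot z=\frac{1+\epsilon}{\epsilon^2}(\ell y-z)-\frac1\epsilon.$$

The steady state is $\mathbf r=-\epsilon\hat{\mathbf z}/(1+\epsilon)$. The source term in the equation for $\mathbf d$ is $(1-\eta)(0,\ell,-1)/[\epsilon(1+\epsilon)]$, where $2(1-\eta)=1+2\epsilon-\epsilon^2$. Substitution confirms the stationary solution

$$\mathbf d=\left(0,\ \frac{\epsilon\ell}{1+\epsilon},\ \frac{\kappa(1+2\epsilon)}{2(1+\epsilon)^2}\right).$$

Therefore

$$Q=d_y^2+\frac{d_z^2}{1-z^2}=\frac{1+2\epsilon-\epsilon^2}{4(1+\epsilon)^2}=Q_*.$$

At $\eta=1/2$ the value $Q_*=1/4$ is approached by Eq. (20) with $w=1$. ∎

For comparison, take the family $F=g(\sin\beta\,\sigma_x+\cos\beta\,\sigma_y)$, $H=0$, of Ref. [6]. Its steady state is diagonal, with transition rates $(1+s)g^2$ and $1+2g\cos\beta+(1+s)g^2$. Both rates are at least $sg^2$ and have $s$-derivative $g^2$. The smaller population $p$ thus obeys $|s\,\partial_sp|\le p(1-2p)$, and with $x=1-2p$,

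$$Q\le c_S:=\max_{0\le x\le1}\frac{x^2(1-x)}{1+x}=\frac{5\sqrt5-11}{2}\approx0.090.$$

In contrast, $Q_*$ lies between $1/8$ and $1/4$. At $\eta=1/2$ the QFI rises from $8/9$ for $F=-\sigma_y$ to $4$. The optimal feedback contains $\sigma_z$, which becomes useful once the qubit is driven.

### D. The efficient detector, $\eta>1/2$

Take $\mathbf n=(\sqrt{1-\nu^2},0,\nu)$ with $0<\nu\le1$, and put $\mathbf m=\hat{\mathbf y}\times\mathbf n$. Use the constant controls $\mathbf f=\Lambda\mathbf n$ and $\mathbf h=\frac12\Lambda(1+\nu)\mathbf m$. Write $\mathbf r=r_n\mathbf n+r_m\mathbf m+\Lambda^{-1}\tilde y\,\hat{\mathbf y}$ and $\boldsymbol\Gamma=(x/2,y/2,1+z)$. The stationary form of Eq. (5) is

$$\tfrac{1+\nu}2\,\tilde y=\mathbf n\cdot\boldsymbol\Gamma,\qquad \nu+\tfrac{1-\nu}2\,r_n=\tfrac12\left(\eta^{-1}+\Lambda^{-2}\right)\tilde y,\qquad r_m=-2\eta\Lambda^{-2}\,\mathbf m\cdot\boldsymbol\Gamma.$$

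This linear system is smooth in $(\Lambda^{-1},\eta)$ and nonsingular at $\Lambda^{-1}=0$. As $\Lambda\to\infty$, the state and its derivative therefore converge to those of

$$\mathbf r=r_n\mathbf n,\qquad r_n=\frac{2\nu[\eta(1+\nu)-1]}{1-\eta+(1+\eta)\nu^2}.$$

With $w=2\nu/(1+\nu)$, the ratio of the two populations is $R=(1+r_n)/(1-r_n)=(1-w)^2+w^2/s$. Hence, for every $\eta$,

$$Q_S\ge\frac{w^4}{s^2R(1+R)^2},\qquad 0<w\le1. \tag{20}$$

**Theorem 4.** For $1/2<\eta<1$, we have $c_S<Q_S\le1/4$ and $c_T\le Q_T\le1/4$. Moreover,

$$\lim_{\eta\to1}Q_S=c_S=\frac{5\sqrt5-11}2,\qquad \lim_{\eta\to1}Q_T=c_T. \tag{21}$$

*Proof.* If $s\le(\sqrt5-1)/4$, choose $w^2/s=1+\sqrt5$ in Eq. (20). Then $R<2+\sqrt5$, which gives $Q_S>c_S$. Otherwise $1/4<s<1$, and $w=1$ gives $Q_S\ge s/(1+s)^2>4/25>c_S$.

Next take $F=-\sigma_y/2$ and $H=0$, with initial state $(|0\rangle+|1\rangle)/\sqrt2$. Then $\mathbf r=e^{-st/2}\hat{\mathbf x}$ and $Q=\psi(e^{-st})$, so $Q_T\ge c_T$.

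The bounds $1/4$ come from Theorem 1. The upper bounds needed for Eq. (21) are proved in Appendix B. ∎

The best steady-state QFI is thus asymptotic to $c_S/(1-\eta)^2$. Its ratio to the value for $F=-\sigma_y$ diverges as $\eta\to1$. As in Ref. [6], precision is counted per run. The relaxation time of this protocol grows as $(1-\eta)^{-1}$.

## V. CONCLUSIONS

No Markovian feedback or drive lets a single qubit estimate $\eta$ from $n$ runs with an unbiased error below $2\eta(1-\eta)/\sqrt n$. Explicit protocols approach this limit for a decaying qubit with $\eta\le1/2$, and for a dephasing qubit with any $\eta$. For $\eta\le1/2$ the steady-state optimum of the decaying qubit is given by Eqs. (18) and (19). Both optima are also asymptotically exact as $\eta\to1$.

The exact values for the decaying qubit at fixed $1/2<\eta<1$ remain open. Theorem 4 fixes $Q_T$ there within a factor of $1.55$ and $Q_S$ within a factor of $2.8$.

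## Appendix A: Upper bound in Theorem 3

For any number $\lambda$, put $X=Q-\lambda(1-r^2)$. Equations (10) and (11) give

$$G:=-\dot Q-\lambda\frac{d(r^2)}{dt}=XK+|\boldsymbol\pi_1|^2+\lambda|\boldsymbol\pi_0|^2+\left|\mathbf E-\tfrac12\mathbf V\right|^2+\left(\lambda-\tfrac14\right)V^2. \tag{A1}$$

Let $\eta\le1/2$, so that $s=(2-\kappa^2)/\kappa^2\ge1$. Choose

$$\lambda=(1+\epsilon)Q_*=\frac{1+2\epsilon-\epsilon^2}{4(1+\epsilon)},\qquad \frac1m=2+\frac\kappa{4\lambda}.$$

Direct expansion gives

$$s\left(\lambda-\tfrac14\right)=\frac{\lambda\epsilon}\kappa,\qquad \lambda-Q_*=\frac18-\frac{\kappa^2(1+2\epsilon)}{8(1+\epsilon)^2},\qquad 1-\frac{2\lambda\epsilon}m=\frac{\kappa^2(2+3\epsilon)}{2(1+\epsilon)}. \tag{A2}$$

In particular $\lambda\ge1/4$ and $m\ge2\lambda\epsilon$.

Suppose that a steady state has $Q>Q_*$. We show that $G>0$, which contradicts stationarity. We have $\mathbf V\ne0$, since otherwise Eq. (6) gives $\mathbf d=0$. Equation (10) then gives $K>0$ and $r<1$. If $X>0$, Eq. (A1) gives $G>0$ at once, so assume $X\le0$.

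*Step 1: splitting $G$.* Write $\boldsymbol\pi_j=(p_j,q_j)$, and let $(\alpha_j,\beta_j)$ be the same vectors evaluated with $\mathbf b=\hat{\mathbf y}$. Put $v_0=\mathbf N\cdot(\mathbf f\times\mathbf r)$, $v_1=\mathbf N\cdot(\mathbf f\times\mathbf e)$ and $\phi=\mathbf N\cdot\mathbf f$. Then

$$p_j=\alpha_j+v_j,\qquad q_0=\beta_0+\phi,\qquad q_1=\beta_1+\mu\phi,$$

$$V^2=s(v_0^2+\phi^2r^2),\qquad \left|\mathbf E-\tfrac12\mathbf V\right|^2=s\left(v_1-\tfrac12v_0\right)^2+s\phi^2\left|\mathbf e-\tfrac12\mathbf r\right|^2.$$

By Eqs. (3) and (A2), $G=XK+G_1+G_2$, where

$$G_1=p_1^2+\lambda p_0^2+s\left(v_1-\tfrac12v_0\right)^2+\frac{\lambda\epsilon}\kappa v_0^2,$$

$$G_2=q_1^2+\lambda q_0^2+\Delta\phi^2+\frac{\lambda\epsilon}\kappa\phi^2,\qquad \Delta=s\left[\left(\mu-\tfrac12\right)^2+X\right].$$

*Step 2: a bound on $\Delta$.* From $\mu^2\le r^2e^2=r^2(Q+\mu^2)$ and $X\le0$, we get $\mu^2\le r^2Q/(1-r^2)\le\lambda r^2$. So $X\ge\mu^2-(\lambda-Q_*)$. Using Eq. (A2), $s\ge1$ and $s\kappa^2\ge1+\epsilon$,

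$$\Delta\ge2s\left(\mu-\tfrac14\right)^2+\frac{s\kappa^2(1+2\epsilon)}{8(1+\epsilon)^2}\ge2\left(\mu-\tfrac14\right)^2+\frac18=\left(\mu-\tfrac12\right)^2+\mu^2.$$

Hence $\Delta\ge(\mu-1/2)^2$ and $\Delta\ge(\mu-\kappa/2)^2$.

*Step 3: removing the feedback.* Put $\bar\alpha=\alpha_1-\kappa\alpha_0/2$ and $\bar\beta=\beta_1-\kappa\beta_0/2$. We use the identities

$$\lambda p_0^2+\frac{\lambda\epsilon}\kappa v_0^2=\lambda\epsilon\alpha_0^2+\frac\lambda\kappa(v_0+\kappa\alpha_0)^2,\qquad \bar\alpha=p_1-\left(v_1-\tfrac12v_0\right)-\tfrac12(v_0+\kappa\alpha_0).$$

Since $s\ge1$, the Cauchy-Schwarz inequality gives

$$G_1\ge\lambda\epsilon\alpha_0^2+m\bar\alpha^2.$$

The same calculation, with $(v_0,v_1)$ replaced by $(\phi,\mu\phi)$ and with $\Delta\ge(\mu-1/2)^2$, gives

$$G_2\ge\lambda\epsilon\beta_0^2+m\bar\beta^2.$$

We also have $\bar\beta=q_1-(\mu-\kappa/2)\phi-\kappa q_0/2$ and $G_2\ge\lambda\epsilon q_0^2+q_1^2+(\mu-\kappa/2)^2\phi^2+\lambda\kappa q_0^2$. Cauchy-Schwarz therefore gives a second bound,

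$$G_2\ge\lambda\epsilon q_0^2+m\bar\beta^2.$$

Let $B$ be whichever of $N_y$ and $b_N$ has the larger modulus, and put $\tilde K=N_x^2+B^2$. Then $\tilde K\ge K$ and $\tilde K\ge1-N_z^2$. The quantity $B-\mathbf N\cdot(\hat{\mathbf x}\times\mathbf r)$ equals $\beta_0$ or $q_0$, so the matching bound on $G_2$ yields

$$G\ge X\tilde K+\lambda\epsilon\left\{\alpha_0^2+[B-\mathbf N\cdot(\hat{\mathbf x}\times\mathbf r)]^2\right\}+m(\bar\alpha^2+\bar\beta^2). \tag{A3}$$

*Step 4: the first two terms of Eq. (A3).* The braces contain the squared length of $(N_x,B)$ plus a vector made of two components of $\mathbf r\times\mathbf N$, up to sign. That vector has some length $\varrho\le r$. Also $X>\lambda[\varrho^2-\epsilon/(1+\epsilon)]$, because $Q>Q_*$. The two terms therefore strictly exceed

$$\lambda\left[\tilde K\varrho^2+\epsilon\left(\sqrt{\tilde K}-\varrho\right)^2-\frac{\epsilon\tilde K}{1+\epsilon}\right]\ge\frac{\lambda\epsilon^2\tilde K(\tilde K-1)}{(\tilde K+\epsilon)(1+\epsilon)}\ge-\frac{\lambda\epsilon^2N_z^2}{(1+\epsilon)^2}.$$

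The first inequality is the minimum over $\varrho$. The second is trivial for $\tilde K\ge1$. For $\tilde K<1$ it uses $\tilde K/(\tilde K+\epsilon)\le1/(1+\epsilon)$ and $1-\tilde K\le N_z^2$.

*Step 5: the last term of Eq. (A3).* For $\mathbf a=\hat{\mathbf x}$ and $\mathbf b=\hat{\mathbf y}$, Eq. (9) reads $|\boldsymbol\pi|^2=(\tau+v_z)^2+N_z^2(v^2-\tau^2)$. Apply it to $(\tau,\mathbf v)=(\mu-\kappa/2,\ \mathbf e-\kappa\mathbf r/2)$, for which

$$v^2-\tau^2=Q-\frac{\kappa^2(1-r^2)}4\ge Q_*-\frac{\kappa^2}4=\frac{2\epsilon+\epsilon^2-\epsilon^4}{4(1+\epsilon)^2}\ge\frac\epsilon{2(1+\epsilon)^2}.$$

Since $m\ge2\lambda\epsilon$, the last term is at least $\lambda\epsilon^2N_z^2/(1+\epsilon)^2$. Together with Step 4, this gives $G>0$. ∎

## Appendix B: The limit $\eta\to1$

Consider a sequence of states and controls with $s\to0$ and $0<\delta\le Q\le(1-r^2)/4$. Then $e^2\le Q/(1-r^2)\le1/4$.

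**Lemma.** Suppose that $\mathbf V\neq0$ and that $\sqrt K$, $|\boldsymbol\pi_0|$, $|\boldsymbol\pi_1|$ and $|\mathbf E|$ are all $O(|\mathbf V|)$. Then, along a subsequence, there are nonzero numbers $x$ and $k$ such that

$$\mathbf r\to x\hat{\mathbf x},\qquad \mathbf E=k\mathbf V+o(|\mathbf V|),\qquad Q\to k^2x^2(1-x^2). \tag{B1}$$

*Proof.* By Eq. (8), the vectors $\mathbf a\times\mathbf r$, $\mathbf a\times\mathbf e$, $\mathbf b\times\mathbf r$ and $\mathbf b\times\mathbf e$ are $O(|\mathbf V|)$. Hence $|\mathbf V|\le\sqrt s\,(|\mathbf b\times\mathbf r|+1)$ forces $\mathbf V\to0$.

Since $\mathbf a=\hat{\mathbf x}$, both $\mathbf r$ and $\mathbf e$ lie within $O(|\mathbf V|)$ of the $x$ axis. Thus $\mathbf w=e_x\mathbf r-r_x\mathbf e$ and $\mathbf b\times\mathbf w$ are both $O(|\mathbf V|)$, and

$$e_x\mathbf V-r_x\mathbf E=\sqrt s\,(\mathbf b-\hat{\mathbf y})\times\mathbf w=o(|\mathbf V|).$$

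Pass to limits $r_x\to x$ and $e_x\to\zeta$. Equation (3) gives $Q\to\zeta^2(1-x^2)$, so $\zeta\ne0$. The displayed relation then forces $x\ne0$, and we take $k=\zeta/x$. ∎

*Steady states.* Take steady states with $s\to0$ and $Q\ge\delta$. The stationary forms of Eqs. (10) and (11) supply the hypotheses of the Lemma. Divide Eqs. (10)–(12) by $V^2$ and pass to a convergent subsequence. With $Y=1-x^2$, the rescaled limits satisfy

$$|\boldsymbol\pi_0|^2=KY-1,\qquad |\boldsymbol\pi_1|^2=k(1-k)-KQ,\qquad \boldsymbol\pi_0\cdot\boldsymbol\pi_1=\tfrac12-k.$$

In particular $0<k<1$. The Cauchy-Schwarz inequality gives

$$\frac14\le K\,[Yk(1-k)+Q]-K^2YQ\le\frac{[Yk(1-k)+Q]^2}{4YQ}.$$

Inserting $Q=k^2x^2Y$ gives $1-kY\ge|x|$, that is, $k\le1/(1+|x|)$. Thus $Q\le x^2(1-|x|)/(1+|x|)\le c_S$, and so $\limsup_{\eta\to1}Q_S\le c_S$.

*Arbitrary protocols.* The function $k_u=-\ln u/[2(1-u)]$ decreases from $\infty$ to $1/2$ on $(0,1)$. It satisfies

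$$\psi(u)=k_u^2u(1-u),\qquad \psi'(u)=-k_u(1-k_u),\qquad k_u\ge\frac1{1+u}.$$

So $\psi$ is maximal at the point $u_0$ where $k_{u_0}=1$. Put $\bar\psi(u)=\psi(\max\{u,u_0\})$. For $\delta>0$, define

$$W(u)=\bar\psi(u)+\delta(2-u),\qquad \lambda=-W'(u)=\delta+\max\{0,k_u(1-k_u)\}.$$

With $u=r^2$, Eq. (A1) gives $d[Q-W(r^2)]/dt=-G$. If $Q\ge W(u)$, then $X\ge\delta$. This is immediate for $u\le u_0$. For $u>u_0$ it follows from

$$\psi-(1-u)k_u(1-k_u)=(1-u)k_u[(1+u)k_u-1]\ge0.$$

We claim that, for all sufficiently small $s$ and all controls, $G\ge0$ whenever $W(r^2)\le Q\le(1-r^2)/4$. Otherwise there is a sequence in this region with $s\to0$ and $G<0$. Since $X\ge\delta$ and $\lambda\ge\delta$, Eq. (A1) supplies the hypotheses of the Lemma. Dividing Eq. (A1) by $V^2$ and taking the limit gives $\lambda\le k(1-k)$, so $0<k<1$.

On the other hand, with $u=x^2$, Eq. (B1) gives $k^2u(1-u)\ge W(u)>\psi(u)$. Hence $k>k_u>1/2$, and $k(1-k)<k_u(1-k_u)<\lambda$. This contradiction proves the claim.

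A protocol starts with $Q=0<W$ and obeys Theorem 1, so by the claim it never exceeds $W\le c_T+2\delta$. Lower semicontinuity again covers pure initial states. As $\delta$ is arbitrary, $\limsup_{\eta\to1}Q_T\le c_T$. ∎
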